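# A short proof of the classification of critically fixed Thurston maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hlushchanka and Prochorov proved that every critically fixed Thurston map is obtained by blowing up an essentially unique pair consisting of a planar graph and a homeomorphism. We give a short proof. The idea is to split every critical point into simple fixed critical points. Outside one trivial case, the resulting map cannot be rational because of its fixed points, and a direct induction produces the edges of the graph. The proof needs neither canonical obstructions nor the classification of critically fixed rational maps. The latter comes out as a corollary.

## 1. The theorem

All homeomorphisms and branched coverings preserve orientation. A *critically fixed Thurston map* is a branched covering $f\colon S^2\to S^2$ of degree $d\ge2$ that fixes every point of its critical set $C$. We write $d_c$ for the local degree at $c$, so that $\sum_{c\in C}(d_c-1)=2d-2$.

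**Terminology.** Let $Z\subset S^2$ be a finite set of *marked points*. Unless stated otherwise, $Z=C$.

- A homeomorphism is *trivial* if it is isotopic to the identity rel $Z$.
- An *arc* is a Jordan arc that meets $Z$ exactly in its two endpoints. We write $\alpha\simeq\beta$ if two arcs are homotopic rel endpoints through paths whose interiors avoid $Z$.
- A *graph* has vertex set $Z$, and its edges are finitely many arcs with disjoint interiors. Graphs are *isotopic* if a trivial homeomorphism carries one to the other.
- A *lens* is a closed Jordan region bounded by two arcs with the same endpoints, its *sides*, and containing no other marked point.
- Maps $f,f'$ are *isotopic* if $f'=\psi_0f\psi_1$ with $\psi_0,\psi_1$ trivial. They are *combinatorially equivalent* if $f'$ is isotopic to a conjugate of $f$ by a homeomorphism matching the marked sets.

An *admissible pair* $(G,\varphi)$ consists of a nonempty graph $G$ without isolated vertices and a homeomorphism $\varphi$ that fixes every vertex and satisfies $\varphi(e)\simeq e$ for every edge $e$. Two pairs are *isotopic* if their graphs are isotopic and their homeomorphisms are isotopic rel the vertices. A pair is *equivalent* to $(G,\varphi)$ if it is isotopic to $(\psi G,\psi\varphi\psi^{-1})$ for some homeomorphism $\psi$.

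**Blowing up** (Pilgrim and Tan Lei [PT]). Thicken each edge $e$ of $G$ to a lens $B_e$ with the same endpoints, so that distinct lenses meet only at vertices. Put $Y=S^2\setminus\bigcup\operatorname{int}B_e$.

Choose a *collapsing map* $h$. It sends each side of $B_e$ homeomorphically onto $e$, and $S^2\setminus\bigcup B_e$ homeomorphically onto $S^2\setminus G$. It is also the end of a homotopy $h_t$ rel the vertices, with $h_0=\mathrm{id}$ and $h_t$ a homeomorphism for $t<1$.

A *blow-up* of $(G,\varphi)$ is a continuous map that equals $\varphi h$ on $Y$ and sends each $\operatorname{int}B_e$ homeomorphically onto $S^2\setminus\varphi(e)$. It is a critically fixed Thurston map of degree $|E(G)|+1$ whose critical set is $V(G)$. Its isotopy class depends only on that of the pair; see [PT, §2.5, Proposition 2] or §2 below.

**Theorem** (Hlushchanka–Prochorov). *Blowing up induces the following bijections.*

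1. *For each finite set $C$ with $|C|\ge2$ and each $d\ge2$: from isotopy classes of admissible pairs with vertex set $C$ and $d-1$ edges, to isotopy classes of critically fixed Thurston maps of degree $d$ with critical set $C$.*
2. *From equivalence classes of admissible pairs to combinatorial equivalence classes of critically fixed Thurston maps.*

This is the full classification theorem of [HP], the first of its main theorems. The applications to recognition and twisting given there are not discussed here.

### Previous work

Tischler [T] classified critically fixed polynomials. Cordwell, Gilbertson, Nuechterlein, Pilgrim and Pinella [C+] showed that connected graphs give critically fixed rational maps. Hlushchanka [H] proved that all critically fixed rational maps arise in this way, by studying the Tischler graph of fixed internal rays.

The only proof of the general theorem that I know is the one in [HP]. Geyer and Hlushchanka [GH] follow the same route for orientation-reversing maps. In addition to Thurston's characterization of rational maps, the proof in [HP] uses:

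- Pilgrim's canonical obstruction and decomposition theory [P1, P2];
- Selinger's characterization of the canonical obstruction [S];
- a structure theorem for all completely invariant multicurves;
- the rational classification [H], in a version with extra marked points.

### What is new

The proof below uses none of these four ingredients. Its only dynamical inputs are Thurston's theorem, which serves to find one curve, and the classical fixed point formula for rational maps.

The new idea is to reduce to the case in which all critical points are simple. There $G$ is just a pairing of the critical points, and a short induction finds it (§4). A minimal-intersection argument then merges the critical points back together (§5). The preimage count in §6 and the intersection count in §7 are condensed from [HP], and are proved here in full.

## 2. Standard tools

We use basic surface topology, including general position and the following facts (for the first two, see [FM, §§1.2, 2.2, 2.3]). A *curve* is a Jordan curve in $S^2\setminus Z$. It is *essential* if both discs it bounds contain at least two marked points.

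**(T1)** Two graphs are isotopic if their edges can be matched so that corresponding edges are homotopic. Homotopic essential curves are ambient isotopic rel $Z$, and if they are disjoint they bound an annulus without marked points. If $|Z|\le3$, any two arcs with the same endpoints are homotopic.

**(T2)** (Alexander method.) A homeomorphism is trivial if it fixes $Z$ pointwise and preserves the homotopy class of every edge of a tree with vertex set $Z$.

**(T3)** Isotopies rel $Z$ lift through any branched covering whose critical values lie in $Z$.

As a first use of (T2), we recall why blowing up is well defined. Let $f,f'$ be blow-ups of one pair. Matching their lenses, the left and right sides of these, and their complements gives a homeomorphism $\psi$ with $f=f'\psi$, and with $h=h'\psi$ on $Y$. Every arc $\beta\subset Y$ satisfies $\beta\simeq h\beta=h'\psi\beta\simeq\psi\beta$. Since $Y$ contains a tree with vertex set $V(G)$, the map $\psi$ is trivial. Finally, changing $\varphi$ postcomposes the blow-up, and transporting the pair by a homeomorphism conjugates the blow-up.

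A *marked map* $(f,Z)$ will mean a branched covering of $S^2$, possibly of degree one, with a finite set $Z$ of **fixed** points containing all its critical points. It is *realizable* if it is combinatorially equivalent to a rational marked map.

A *lift* of a curve is a component of its preimage. A *lift* of an arc $\alpha$ is a Jordan arc mapped homeomorphically onto $\alpha$; its endpoints need not be marked.

A *multicurve* $\Gamma$ is a finite set of disjoint, pairwise non-homotopic essential curves. Let $\lambda(\Gamma)$ be the spectral radius of the matrix
$$m_{\gamma'\gamma}=\sum_\delta\frac1{\deg(f|\delta)}\qquad(\gamma,\gamma'\in\Gamma),$$
where $\delta$ ranges over the lifts of $\gamma$ homotopic to $\gamma'$. Set $\lambda(\emptyset)=0$.

**Thurston's theorem** ([DH]; with marked points, [BCT, Theorem 2.1]). *A marked map of degree at least two is realizable if every multicurve has $\lambda(\Gamma)<1$. A rational realization is unique up to Möbius conjugacy.*

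The general theorem excludes maps whose orbifold has signature $(2,2,2,2)$. A map with a fixed critical point is never of that type.

**Fixed point formula** ([M, §12]). *A rational map of degree $d\ge2$ has at most $d+1$ fixed points. If none of their multipliers $\mu$ equals $1$, then $\sum 1/(1-\mu)=1$.*

## 3. Finding one invariant curve

The following lemma is known ([HP]; with marked points, [GH]). We prove it by looking at a single innermost disc.

**Lemma 1.** *Let $(f,Z)$ be a non-realizable marked map of degree at least two. After an isotopy of $f$, there is an essential curve $\gamma$ that $f$ maps homeomorphically onto itself. Moreover, near $\gamma$, the map $f$ preserves each of the two discs bounded by $\gamma$.*

*Proof.* We first observe:

$(*)$ For any curve $\gamma$, a component $R$ of $S^2\setminus f^{-1}(\gamma)$ adjacent to an essential lift of $\gamma$ contains a marked point.

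Otherwise $R$ is an unbranched cover of a disc. It is then a disc without marked points, and its boundary is not essential.

By Thurston's theorem there is a multicurve $\Gamma$ with $\lambda(\Gamma)\ge1$. Take it minimal under inclusion. Choose $\gamma\in\Gamma$ bounding an open disc $A$ that contains no curve of $\Gamma$.

By minimality, the row of $\gamma$ in the matrix is nonzero. After an isotopy of $f$, we may therefore assume that $\gamma$ is itself a lift of a curve of $\Gamma$. In particular, $\gamma$ is disjoint from $f^{-1}(A)$.

Let $\delta$ be an essential lift of $\gamma$, and let $R$ be the component of $f^{-1}(A)$ adjacent to $\delta$. By $(*)$, $R$ contains a marked point $z$, and $z=f(z)\in A$. Since $R$ misses $\gamma$,
$$R\subset A,\qquad \delta\subset\overline A. \tag{1}$$
Thus $\delta$ is not homotopic to any $\gamma'\in\Gamma\setminus\{\gamma\}$. If it were, the closed annulus between $\delta$ and $\gamma'$ would contain $\gamma$, making $\gamma$ homotopic to $\gamma'$.

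So the column of $\gamma$ vanishes off the diagonal, and
$$\lambda(\Gamma)=\max\{m_{\gamma\gamma},\ \lambda(\Gamma\setminus\{\gamma\})\}.$$
Minimality gives $\Gamma=\{\gamma\}$, and hence $f(\gamma)=\gamma$.

No second lift of $\gamma$ is homotopic to $\gamma$, since the annulus between the two would contain a component violating $(*)$. Therefore $1\le m_{\gamma\gamma}=1/\deg(f|\gamma)$, and $f|\gamma$ is a homeomorphism. The last assertion is (1) with $\delta=\gamma$. ∎

## 4. Simple critical points

Call an arc $\alpha$ *doubled* if it has two distinct lifts homotopic to $\alpha$. By (T1) and (T3), this depends only on the homotopy class of $\alpha$ and the isotopy class of the map. A *pairing* is a family of pairwise disjoint doubled arcs whose endpoints are exactly the critical points.

**Proposition 2.** *Every marked map $(f,Z)$ whose critical points are all simple has a pairing.*

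*Proof.* We use induction on $|Z|$. If the degree $d$ is one, take the empty pairing. Assume $d\ge2$, so that $Z$ contains $2d-2$ critical points.

If $|Z|\le3$, then $d=2$. An arc joining the two critical points has two lifts joining them, and it is doubled by (T1).

Suppose $|Z|\ge4$. Then $(f,Z)$ is not realizable. Indeed, a rational realization would give
$$\max\{4,\,2d-2\}\le|Z|\le d+1.$$
This forces $d=3$, with exactly four fixed points, all critical. The fixed point formula would then read $4=1$.

Let $\gamma$ be given by Lemma 1, and let $A,A'$ be the open discs it bounds. Choose $p\in Z\cap A'$. Define $g=f$ on $\overline A$. On $\overline{A'}$, let $g$ be a homeomorphism of $\overline{A'}$ that extends $f|\gamma$ and fixes $p$.

By Lemma 1, $g$ is an orientation-preserving local homeomorphism along $\gamma$. It is therefore a branched covering, and its critical points are those of $f$ in $A$. Mark it by
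$$Z_A=(Z\cap A)\cup\{p\}.$$
Since $\gamma$ is essential, $|Z_A|<|Z|$. By induction, $(g,Z_A)$ has a pairing.

The arcs of this pairing avoid $p$, so an isotopy rel $Z_A$ pushes them all into $A$. Since $g(\overline{A'})=\overline{A'}$, their lifts under $g$ then lie in $A$ and are also lifts under $f$. The homotopies between the arcs and their lifts avoid $p$. Composing them with a retraction $S^2\setminus\{p\}\to\overline A$ that sends $A'\setminus\{p\}$ to $\gamma$ gives homotopies relative to $Z$. So the arcs are doubled for $(f,Z)$.

We have paired the critical points in $A$ by arcs in $A$. Exchanging $A$ and $A'$ pairs the remaining ones by arcs in $A'$. ∎

A *bubble* over an arc $\alpha$ is a lens whose sides are lifts of $\alpha$ homotopic to $\alpha$, and whose interior is mapped homeomorphically onto $S^2\setminus\alpha$.

**Lemma 3.** *In the setting of Proposition 2, the arcs of any pairing have pairwise disjoint bubbles.*

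*Proof.* Let $a$ be an arc of the pairing, with lifts $a^+,a^-\simeq a$. The Jordan curve $a^+\cup a^-$ cannot separate two marked points, because $a^+\simeq a^-$. So it bounds a lens $L_a$.

The endpoints of $a$ are simple critical points and have no other critical preimages. Hence the remaining lifts of $a$ are disjoint from one another and from $\partial L_a$. Removing them from $\operatorname{int}L_a$ leaves a component of $f^{-1}(S^2\setminus a)$ without critical points. This component maps homeomorphically onto the open disc $S^2\setminus a$. In particular it is simply connected, so nothing was removed. Thus $L_a$ is a bubble.

Distinct bubbles have disjoint boundaries. Each boundary contains marked points, so it cannot lie in the interior of another bubble. Hence the bubbles are disjoint. ∎

## 5. Splitting and merging critical points

**Proposition 4.** *Let $f$ be a critically fixed Thurston map of degree $d$. After an isotopy of $f$, there is a graph $K$ with vertex set $C$ and $d-1$ edges such that each $c$ has valence $d_c-1$, and the edges have bubbles meeting one another only in $C$.*

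*Proof.* **Step 1: split the critical points.** Near each $c$, there are charts in the domain and target in which $f$ is $z\mapsto z^{d_c}$. An isotopy rel $C$ carries one chart to the other. We may therefore assume that there are disjoint closed discs $D_c\cong\overline{\mathbb D}$, centered at the points of $C$, on which $f(z)=z^{d_c}$.

Fix $c$, put $k=d_c$, and let $P(z)=z^k-\varepsilon z$ with $\varepsilon>0$ small. This polynomial has $k-1$ simple critical points $w$. Their values $P(w)=-(1-1/k)\varepsilon w$ are distinct and lie in $\mathbb D$. So $P^{-1}(\overline{\mathbb D})$ is a closed disc whose boundary covers the unit circle $k$ times.

Choose a homeomorphism $u\colon\overline{\mathbb D}\to P^{-1}(\overline{\mathbb D})$ such that
$$P(u(z))=z^k\ \text{ for }|z|=1,\qquad u(P(w))=w\ \text{ for each critical point }w.$$
Replace $f$ on $D_c$ by $P\circ u$.

Doing this for every $c$ gives a branched covering $g$ of degree $d$ whose critical points are simple and fixed. Mark $g$ by its critical set $Z$, which has $d_c-1$ points in $\operatorname{int}D_c$. Each $D_c$ is a component of $g^{-1}(D_c)$. Consequently $\Lambda=\bigcup_c\partial D_c$ is a union of components of $g^{-1}(\Lambda)$.

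By Proposition 2, $g$ has a pairing. Choose one that is transverse to $\Lambda$ and has the **fewest crossings** with $\Lambda$. Each of its $d-1$ arcs $a$ has a bubble $L_a$, with sides $a^\pm$, as in Lemma 3.

**Step 2: each arc crosses each circle $\partial D_c$ at most once.** The map $g$ sends $a^\pm\cap\Lambda$ injectively into $a\cap\Lambda$. Choosing either side of every bubble gives another pairing. By minimality, these injections are therefore bijections. In other words,
$$a^\pm\cap g^{-1}(\Lambda)\subset\Lambda. \tag{2}$$

Suppose $a$ crosses $\partial D_c$ at least twice. It alternately enters and leaves $D_c$, so crossings of both signs occur. Some two crossings that are consecutive along $\partial D_c$ then have opposite signs. The segment $s\subset\partial D_c$ between them meets $a$ from the left at both ends, or from the right at both ends.

Lift $s$ to a crosscut $\tilde s$ of $L_a$. The lens lies to the left of one of its sides and to the right of the other. Since $g$ preserves orientation, both ends of $\tilde s$ lie on the same side, say $a^+$. By (2) they lie in $\Lambda$, and hence $\tilde s\subset\Lambda$.

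Replace the part of $a^+$ between these ends by $\tilde s$, and push it slightly further into $L_a$. The resulting arc lies in $L_a$, is homotopic to $a$, and has fewer crossings with $\Lambda$. Together with one side of each other bubble, it forms a pairing that contradicts minimality.

**Step 3: each arc joins two different discs.** Suppose both ends of $a$ lie in $D_c$. By Step 2, $a$ lies in $\operatorname{int}D_c$, and so does $\partial L_a$. The complement of $D_c$ is connected and contains points of $Z$, since $|C|\ge2$. It therefore misses $L_a$. This gives $g(L_a)\subset D_c$, whereas $g(L_a)=S^2$.

So $a$ runs from a disc $D_c$ to a different disc $D_{c'}$. By Step 2, it crosses their boundaries once each and misses all other discs. The same holds for $a^\pm$. Each of the other discs misses $\partial L_a$ and contains a marked point, so it misses $L_a$.

**Step 4: merge the critical points.** The set $I=L_a\cap\partial D_c$ is a single circular segment running from $a^+$ to $a^-$. The map $z^{d_c}$ identifies its endpoints and is injective on its interior. Hence $I$ has angle $2\pi/d_c$.

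Replace the end segments of $a$ and $a^\pm$ in $D_c$ by radii, and replace $L_a\cap D_c$ by the sector over $I$. Do the same in $D_{c'}$. This gives arcs $\alpha,\alpha^\pm$ from $c$ to $c'$ and a lens $B_\alpha$ with sides $\alpha^\pm$. These sides are lifts of $\alpha$ under $f$.

The map $f$ sends $\operatorname{int}B_\alpha$ homeomorphically onto $S^2\setminus\alpha$. To see this, note that the part of $\operatorname{int}L_a$ lying over $D_c\setminus a$ is connected and meets $I$. It therefore equals $D_c\cap\operatorname{int}L_a$. We have replaced this part by a sector that $f$ maps bijectively onto $D_c\setminus\alpha$. The same holds at $c'$, and on the rest of the lens $f=g$.

Next, $\alpha^\pm\simeq\alpha$ relative to $C$. Choose a homeomorphism $\eta$, supported in the discs, that sends the ends of $a$ to $c,c'$ and sends one point of $Z$ in each other disc to its center. Then $C\subset\eta(Z)$, so $\eta(a^\pm)\simeq\eta(a)$ relative to $C$. These arcs differ from $\alpha^\pm,\alpha$ only in their end segments, which can be straightened to radii inside the once-marked discs $D_c,D_{c'}$.

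Thus $B_\alpha$ is a bubble for $f$. The original arcs were disjoint, as were their bubbles. So the new arcs meet one another only in $C$, as do the new bubbles. The $d-1$ arcs $\alpha$ form the graph $K$, and the valence of $c$ is $|Z\cap D_c|=d_c-1$. ∎

## 6. Every map is a blow-up

Let $f$, $K$ and the bubbles $B_\alpha$ be as in Proposition 4. In each $B_\alpha$, choose a crosscut $e_\alpha$ joining its two marked points. These crosscuts form a graph $G$ without isolated vertices, thickened by the lenses $B_\alpha$. Put $Y=S^2\setminus\bigcup\operatorname{int}B_\alpha$.

We count the preimages of each point of the sphere.

- A point outside $K$ has $d-1$ preimages in the open lenses, hence exactly one in $Y$.
- An interior point of an edge $\alpha$ has $d-2$ preimages in the open lenses. The other two lie on $\alpha^+$ and $\alpha^-$.
- A vertex $c$ has $d-d_c$ preimages other than itself. The open lenses contain $(d-1)-(d_c-1)$ of them, which is all of them.

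So $f|Y$ is onto, and the only identifications it makes are between the two sides of each lens.

Choose a collapsing map $h$ that makes these same identifications. One is obtained from any collapsing map by first sliding one side of each lens along itself by an isotopy rel $C$.

Now $f|Y$ and $h|Y$ are quotient maps onto $S^2$ with the same fibers. Hence $f=\varphi h$ on $Y$ for a homeomorphism $\varphi$. It preserves orientation, fixes $C$, and satisfies
$$\varphi(e_\alpha)=f(\alpha^+)=\alpha\simeq\alpha^+\simeq e_\alpha .$$
Therefore $(G,\varphi)$ is admissible, and $f$ is a blow-up of it.

## 7. The map determines the pair

Let $f$ be any blow-up of an admissible pair $(G,\varphi)$. Put $K=\varphi(G)$. Let $K^+$ consist of one side of each lens, and let $K^-$ consist of the other sides. By (T1), the graphs $G,K,K^+,K^-$ are all isotopic.

For an arc $\beta$, let $f^*[\beta]$ be the formal sum of the homotopy classes of those lifts of $\beta$ that have both ends in $C$. By (T1) and (T3), it depends only on the class $[\beta]$ and on the isotopy class of $f$.

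Call $\beta$ *free* if it is homotopic to an arc whose interior misses $G$, or equivalently $K$. Edges of $G$ are free, since they have parallel copies.

**Lemma 5.** *(a) If $[\beta]$ occurs in $f^*[\beta]$, then $\beta$ is free.*

*(b) If $\beta$ is free, then*
$$f^*[\beta]=[\varphi^{-1}\beta]+\sum_{e\in E(G):\ \partial e=\partial\beta}[e]. \tag{3}$$

*Proof.* (a) Choose $\beta$ in its class so that the number $m$ of its interior points on $K$ is least. A lift homotopic to $\beta$ has exactly $m$ interior points on $f^{-1}(K)$. It has at least $m$ on each of $K^+$ and $K^-$, since these graphs are isotopic to $K$. Both lie in $f^{-1}(K)$, and they meet only in $C$. So $m\ge2m$, and $m=0$.

(b) We may assume that the interior of $\beta$ misses $K$. Then $\beta$ has one lift with interior outside the lenses, and one with interior in each open lens. The map $h$ carries the first lift to $\varphi^{-1}\beta$, so these two arcs are homotopic. The lift in $B_e$ has both ends in $C$ exactly when $\partial\beta=\partial e$. In that case it is homotopic to $e$ within $B_e$. ∎

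Let $n(\beta)$ be the coefficient of $[\beta]$ in $f^*[\beta]$. If no edge of $G$ is homotopic to $\beta$, Lemma 5 gives $n(\beta)\le1$. If exactly $k\ge1$ edges are, then $\varphi^{-1}\beta\simeq\beta$ by admissibility, and (3) gives $n(\beta)=k+1$.

Thus $G$ has exactly $\max\{n(\beta)-1,0\}$ edges in each class $[\beta]$. By (T1), the isotopy class of $f$ determines $G$ up to isotopy.

Formula (3) now determines $[\varphi^{-1}\beta]$ for every free arc $\beta$. There is a tree of free arcs with vertex set $C$: take a spanning forest of $G$ and join its components through the faces. By (T2), $\varphi$ is determined up to isotopy.

**Proof of the Theorem.** The map in part 1 is surjective by §6 and injective by what we have just proved. If $f$ is a blow-up of $(G,\varphi)$, then $\psi f\psi^{-1}$ is a blow-up of $(\psi G,\psi\varphi\psi^{-1})$. So the bijections of part 1 commute with the action of homeomorphisms. Passing to orbits gives part 2. ∎

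## 8. The rational case as a corollary

This section is not needed for the Theorem. It recovers the rational classification, which the earlier proof takes as an input.

**Corollary** ([C+], [H], [HP]). *A blow-up $f$ of an admissible pair $(G,\varphi)$ is realizable if and only if $G$ is connected. Consequently, Möbius conjugacy classes of critically fixed rational maps of degree at least two correspond bijectively to connected loopless graphs in $S^2$ with at least one edge, up to orientation-preserving homeomorphism.*

*Proof.* If $f$ is not realizable, Lemma 1 gives an essential curve with a degree-one lift homotopic to itself. The count in Lemma 5(a) applies verbatim and shows that this curve can be moved off $G$. So $G$ is disconnected.

Conversely, let $H$ be a component of a disconnected $G$. Let $\gamma$ be a boundary curve of a small neighborhood of $H$ that separates $H$ from another component. It is essential because $G$ has no isolated vertices. Since $\varphi(H)$ is isotopic to $H$ rel $C$, the curves $\varphi(\gamma)$ and $\gamma$ are homotopic. So $\varphi(\gamma)$ has a degree-one lift homotopic to itself, namely $h^{-1}(\gamma)$.

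This is impossible for a rational map $F$ with fixed critical set $C$. Here $|C|\ge4$, so $F^{-1}(C)\supsetneq C$. Represent the curve by its closed hyperbolic geodesic in $\widehat{\mathbb C}\setminus C$. By the Schwarz–Pick lemma, the degree-one lift would be a strictly shorter curve in the same class.

Finally, if $G$ is connected, then $\varphi$ is trivial by (T2). The last assertion now follows from the Theorem and the uniqueness in Thurston's theorem. ∎
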